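\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
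\newcommand{\GVF}{\mathrm{GVF}}
\newcommand{\alg}{\mathrm{alg}}

\title{Globally Valued Difference Fields Have No Model Companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fields with a product formula, in the sense of Ben Yaacov and Hrushovski, together with an automorphism preserving heights. Our main result is that their theory has no model companion, in any characteristic and with or without archimedean places. The same holds if the automorphism multiplies heights by any fixed positive algebraic number. In the height-preserving case we also show that every existentially closed model interprets the ring of integers as a pure difference field, and that solvability of difference equations in fields with an invariant extension of the Weil height is undecidable.
\end{abstract}

\maketitle

\section{Introduction}
A \textit{globally valued field} is a field with height functions obeying the formal rules of the Weil height. These structures were introduced by Ben Yaacov and Hrushovski \cite{BH} in order to bring the product formula within the reach of continuous logic. The basic examples $k(t)^{\alg}$ and $\Q^{\alg}$ are existentially closed, by \cite{BH} and by work of Szachniewicz \cite{Sz} respectively. Ben Yaacov, Destic, Hrushovski and Szachniewicz conjecture that the theory has a model companion \cite[Conjecture~1.4]{BDHS}. We refer to \cite{CL} for a survey.

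In this article we settle the corresponding problem for \textit{globally valued difference fields}, that is, globally valued fields with an automorphism $\sigma$ such that $h\circ\sigma=h$. More generally we allow $h\circ\sigma=\lambda h$ for a fixed \textit{multiplier} $\lambda>0$. This is the functional equation of a canonical height \cite{CS}. Difference fields have a model companion $\mathrm{ACFA}$ \cite{Mac,CH}, and Chatzidakis and Hrushovski have applied it to questions on heights in algebraic dynamics \cite{CHdescent}. A model companion for heights and automorphism together would be a natural setting for such arguments. We know of no earlier treatment of this problem, and we show that the answer is negative.

\begin{theoremA}[Theorem~\ref{T:main} and Corollary~\ref{C:companion}]
Let $\lambda>0$ be an algebraic number, for instance $\lambda=1$. Then no countably incomplete ultraproduct of globally valued difference fields with multiplier $\lambda$ is existentially closed. In particular their theory has no model companion, in any characteristic and for any archimedean error.
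\end{theoremA}

Theorem~A neither uses nor decides the conjecture for fields without an automorphism. It leaves open the case of transcendental $\lambda$.

For a single valuation the situation is understood. In classical logic, valued fields with an arbitrary automorphism have no model companion, by Kikyo and Shelah \cite{KS}, whereas for isometries in residue characteristic $0$ one exists, by B\'elair, Macintyre and Scanlon \cite{BMS}. The closest result to ours is due to Hils and Ludwig \cite[Theorem~C]{HL}. Answering a question of Ben Yaacov, they showed that complete non-archimedean fields with an isometry have no model companion in continuous logic. We use their technique: the equation $\sigma(y)=ay$ has a non-zero solution in an extension exactly when $|a|=1$, and in an ultrapower such an $a$ can be a limit of elements for which there is no solution.

In the global setting both halves of this argument have to be replaced. The automorphism permutes the places, so that $\sigma(y)/y$ usually has positive height. We obtain the obstruction instead from the operator induced by $\sigma$ on a Banach space. Further, a solution cannot in general be adjoined by taking the Gauss extension of each place, since the product formula must be kept. We construct the required heights by averaging over an amenable group.

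The product formula also has an effect on the underlying difference field. It forces elements to have zeros, and $\sigma$ moves these zeros along orbits. This makes the $\sigma$-orbits of elements of height zero uniformly definable, and leads to our second result.

\begin{theoremB}[Theorem~\ref{T:arithmetic}]
Let $(K,h,\sigma)$ be an existentially closed globally valued difference field with multiplier $1$. Then the difference field $(K,+,\cdot,\sigma)$ interprets the ring $\Z$, with parameters. In particular its theory is undecidable.
\end{theoremB}

It was observed in \cite[Introduction]{BDHS} that $\Q^{\alg}$ becomes undecidable when the height is added to it in classical logic. In Theorem~B the language contains no symbol for the height. In the number field case, undecidability appears already for systems of equations.

\begin{theoremC}[Theorem~\ref{T:H10}]
There is no algorithm which decides whether a finite system of difference equations with integer coefficients has a solution in some difference field carrying a $\sigma$-invariant height that extends the Weil height of $\Q$.
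\end{theoremC}

\subsection*{Structure of the article}
Section~\ref{S:prelim} collects what we need on heights and on their model theory. In Section~\ref{S:ext} we construct invariant heights on monomial extensions. Section~\ref{S:main} contains the statement of the main theorem, some examples and the consequence for model companions, and the proof is given in Section~\ref{S:proof}. Theorems~B and~C are proved in Section~\ref{S:arith}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and prerequisites}
For tuples $x$ and $y$ we write $(x,y)$ for the concatenation and $x\otimes y$ for the tuple of all products $x_iy_j$. We put $\log^+r=\max(0,\log r)$.

\begin{definition}[{\cite[Definition~1.1]{BDHS}}]
A \textit{height} on a field $K$, with \textit{archimedean error} $e\geq0$, is a function $h:\bigsqcup_{n\geq1}K^n\to\R\cup\{-\infty\}$ with the following properties.
\begin{itemize}
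\item[(H1)] $h(x)=-\infty$ if and only if $x=0$. Moreover $h(1,1)=0$, and $h(c)=0$ for $c\in K^\times$.
\item[(H2)] $h$ is invariant under permutations of the coordinates.
\item[(H3)] $h(x\otimes y)=h(x)+h(y)$.
\item[(H4)] $h(x)\leq h(x,y)$.
\item[(H5)] $h(x+y)\leq h(x,y)+e$ for tuples $x,y$ of the same length.
\end{itemize}
The pair $(K,h)$ is a \textit{globally valued field}. For $x\in K$ we set $\hgt(x):=h(x,1)$.
\end{definition}

\begin{fact}[{\cite[Corollary~1.3]{BDHS}}]\label{F:measure}
Let $(K,h)$ be a countable globally valued field. Then there are a measure space $(\Omega,\mu)$ and absolute values $(|\cdot|_\omega)_{\omega\in\Omega}$ on $K$ such that $\omega\mapsto\log|x|_\omega$ is integrable for all $x\in K^\times$ and, for every non-zero tuple,
\[h(x_1,\dots,x_n)=\int_\Omega\max_i\log|x_i|_\omega\,d\mu(\omega).\]
In particular the \textit{product formula} $\int_\Omega\log|x|_\omega\,d\mu=0$ holds for $x\in K^\times$.
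\end{fact}

\begin{notation}\label{N:arch}
In this situation we put $\Omega_\infty:=\{\omega\mid |2|_\omega>1\}$. Outside $\Omega_\infty$ the absolute values are ultrametric. For $\omega\in\Omega_\infty$, Ostrowski's theorem gives $|x|_\omega=|\iota(x)|^s$ for an embedding $\iota:K\to\mathbb{C}$ and some $s>0$. The set $\Omega_\infty$ is null if and only if $\hgt(2)=0$.
\end{notation}

\begin{remark}\label{R:rules}
Applying Fact~\ref{F:measure} to countable subfields, we get the following rules in every globally valued field:
\begin{gather*}
\hgt(xy)\leq\hgt(x)+\hgt(y),\qquad \hgt(x^n)=|n|\hgt(x)\quad(x\neq0,\ n\in\Z),\\
\hgt(x+y)\leq\hgt(x)+\hgt(y)+\hgt(2).
\end{gather*}
A non-zero tuple satisfies $0\leq h(x_1,\dots,x_n)\leq\sum_i\hgt(x_i)$. In characteristic $0$ we have $\hgt(n)=\hgt(2)\log_2n$ for integers $n\geq1$. The least possible archimedean error is $\hgt(2)$, so it does not change in extensions. Finally,
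\[U_K:=\{x\in K^\times\mid\hgt(x)=0\}\]
is a group containing the roots of unity of $K$. It is infinite and divisible if $K$ is algebraically closed. In the situation of Fact~\ref{F:measure}, every $u\in U_K$ satisfies $|u|_\omega=1$ almost everywhere.
\end{remark}

\begin{fact}[{\cite[Proposition~1.10]{BDHS}}]\label{F:galois}
If $L/K$ is a finite Galois extension, then every height on $K$ has a unique extension to an $\Aut(L/K)$-invariant height on $L$.
\end{fact}

\subsection{Globally valued difference fields}

\begin{definition}
Let $\lambda>0$. A \textit{globally valued difference field with multiplier $\lambda$}, or \textit{$\lambda$-field} for short, is a globally valued field $(K,h)$ with a field automorphism $\sigma$ such that $h(\sigma(x))=\lambda h(x)$ for all tuples $x$. An \textit{extension} of $K$ is a $\lambda$-field containing $K$ whose height and automorphism extend those of $K$.
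\end{definition}

\begin{notation}
For $P=\sum_ip_iX^i\in\Z[X^{\pm1}]$ and $y\in K^\times$ we write $y^{P(\sigma)}:=\prod_i\sigma^i(y)^{p_i}$.
\end{notation}

\begin{lemma}\label{L:alg}
Let $K$ be a $\lambda$-field. Then $h$ extends to a height on $K^{\alg}$ such that every extension of $\sigma$ to an automorphism of $K^{\alg}$ makes $K^{\alg}$ a $\lambda$-field.
\end{lemma}

\begin{proof}
By Fact~\ref{F:galois} there is a unique Galois invariant extension of $h$ to the separable closure. In characteristic $p$, every height satisfies $h(x_1^p,\dots,x_n^p)=p\,h(x_1,\dots,x_n)$ by Fact~\ref{F:measure}, and this formula extends a height uniquely to the perfect hull. So $h$ has a unique $\Aut(K^{\alg}/K)$-invariant extension $\tilde h$ to $K^{\alg}$. Any extension $\tilde\sigma$ of $\sigma$ normalises $\Aut(K^{\alg}/K)$. Hence $\lambda^{-1}\tilde h\circ\tilde\sigma$ is also an invariant height extending $h$, and it equals $\tilde h$.
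\end{proof}

\subsection{Continuous logic}
Globally valued fields with archimedean error $e$ are the models of a theory $\GVF_e$ in unbounded continuous logic \cite{BY,BDHS}. The metric is discrete, and quantifiers range over sets of bounded height. Adding symbols for $\sigma$ and $\sigma^{-1}$, we obtain the theory $\GVF_{e,\lambda}$ of $\lambda$-fields with error $e$. We only need two notions from this logic, and we describe both directly.

\begin{definition}\label{D:ec}
A $\lambda$-field $K$ is \textit{existentially closed} if the following holds. Let $b$ be a tuple in an extension of $K$, let $f_1,\dots,f_r$ be tuples of difference polynomials over $K$, and let $\varepsilon>0$. Then there is a tuple $b'$ in $K$ such that, for each $j$, either $f_j(b)$ and $f_j(b')$ are both zero, or both are non-zero and $|h(f_j(b))-h(f_j(b'))|<\varepsilon$.
\end{definition}

So equations and inequations are reproduced exactly, and heights approximately. Since $\lambda$-fields are closed under unions of chains, every $\lambda$-field has an existentially closed extension. For the same reason, if $\GVF_{e,\lambda}$ has a model companion, then the models of the companion are the existentially closed models of $\GVF_{e,\lambda}$. By Lemma~\ref{L:alg}, existentially closed $\lambda$-fields are algebraically closed.

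\begin{definition}\label{D:ultra}
Let $(K_i)_{i\in I}$ be $\lambda$-fields with a common archimedean error, and let $\mathcal D$ be an ultrafilter on $I$. Let $K^*$ be the classical ultraproduct of the difference fields $K_i$. The heights induce functions $h^*$ and $\hgt^*$ on $K^*$, with values in the ultrapower of $\R\cup\{-\infty\}$. The \textit{ultraproduct} of the $\lambda$-fields $K_i$ is the difference subfield
\[K:=\{x\in K^*\mid\hgt^*(x)\leq n\text{ for some }n\in\N\},\]
with the standard part of $h^*$ as its height.
\end{definition}

The class of models of a theory is closed under these ultraproducts \cite{BY}. A subset of $K^*$ is \textit{internal} if it is the ultraproduct of subsets of the $K_i$. We will use countable saturation in its usual form.

\begin{fact}\label{F:sat}
If $\mathcal D$ is countably incomplete, then every decreasing sequence of non-empty internal subsets of $K^*$ has non-empty intersection.
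\end{fact}

\section{Invariant heights on monomial extensions}\label{S:ext}

We want to adjoin solutions of multiplicative difference equations while keeping their heights under control. Heights on rational function fields for which the variables have height zero are well known, see \cite{Mo} and \cite[Introduction]{BDHS}. We need such a height over an arbitrary base, and it has to be compatible with $\sigma$. We obtain it by specialising the new elements into $U_K$ in all possible ways and averaging, in the manner of Krylov and Bogolyubov.

\begin{proposition}\label{P:monomial}
Let $K$ be an algebraically closed $\lambda$-field and $U:=U_K$. Let $A\supseteq U$ be an abelian group such that $A/U$ is torsion-free, and let $\tau$ be an automorphism of $A$ extending $\sigma|_U$. Let $w:A\to(\R,+)$ be a homomorphism which vanishes on $U$ and satisfies $w\circ\tau=\lambda w$. Then there are an extension $L$ of $K$ and an embedding $A\subseteq L^\times$ over $U$ such that
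\[\sigma(x)=\tau(x)\quad\text{and}\quad\hgt(x)=|w(x)|\qquad\text{for all }x\in A.\]
\end{proposition}

\begin{notation}
We keep these data until the end of the proof. Put $R:=K\otimes_{\Z[U]}\Z[A]$. As $U$ is divisible, $A=U\times M$ for a torsion-free group $M$. Hence $R$ is the group algebra $K[M]$, which is a domain. Let $L$ be its field of fractions. The map $\sigma\otimes\tau$ is an automorphism of $R$. We denote it, and its extension to $L$, again by $\tau$.

Let $\mathcal X$ be the set of homomorphisms $\chi:A\to U$ which are the identity on $U$. It is non-empty, and each $\chi\in\mathcal X$ extends to a $K$-algebra homomorphism $\chi:R\to K$. The group $H:=\Hom(A/U,U)$ acts on $\mathcal X$ by multiplication. Further, $T\chi:=\sigma^{-1}\circ\chi\circ\tau$ defines a permutation $T$ of $\mathcal X$, and
\begin{equation}\label{E:T}
\chi(\tau(g))=\sigma\big((T\chi)(g)\big)\qquad\text{for }g\in R.
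\end{equation}
For $\eta\in H$ we have $T(\eta\chi)=(\sigma^{-1}\circ\eta\circ\tau)\cdot T\chi$, so $T$ normalises $H$. The group generated by $H$ and $T$ is therefore solvable, hence amenable. We fix a finitely additive probability measure $m$, defined on all subsets of $\mathcal X$, which is invariant under $H$ and $T$. Every bounded real function on $\mathcal X$ can be integrated against $m$, and its values on a null set do not affect the integral.
\end{notation}

\begin{lemma}\label{L:null}
For every non-zero $g\in R$, the set $\{\chi\in\mathcal X\mid\chi(g)=0\}$ is null.
\end{lemma}

\begin{proof}
We may write $g$ as a Laurent polynomial in multiplicatively independent elements $x_1,\dots,x_r\in M$. Let $m'$ be the image of $m$ under the map $\chi\mapsto(\chi(x_i))_i\in U^r$. Since $U$ is divisible, every element of $U^r$ has the form $(\eta(x_i))_i$ with $\eta\in H$. So $m'$ is translation invariant.

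Suppose that the lemma fails for $g$. Then there is an irreducible closed subset $Z\subsetneq(K^\times)^r$ with $m'(Z\cap U^r)>0$, and we choose one of least dimension. The translates $uZ$, for $u\in U^r$, all have the same positive measure. By minimality, any two distinct ones meet in a null set. So there are only finitely many of them. They cover $U^r$, which is Zariski dense in $(K^\times)^r$ because $U$ is infinite. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:h1}
There is a height $h_1$ on $L$ extending $h$ such that $h_1\circ\tau=\lambda h_1$ and $h_1(x,1)=0$ for all $x\in A$.
\end{lemma}

\begin{proof}
For a non-zero tuple $g\in R^n$ we put
\[h_1(g):=\int_{\mathcal X}h(\chi(g))\,dm(\chi).\]
By Lemma~\ref{L:null}, $\chi(g)\neq0$ outside a null set, which we discard. The integrand is then bounded. Indeed, if $g_i=\sum_xc_xx$ with $x\in M$ and $c_x\in K^\times$, then $\hgt(\chi(g_i))\leq\sum_x(\hgt(c_x)+\hgt(2))$ for all $\chi$, by Remark~\ref{R:rules}.

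For $0\neq c\in R$ we have $h(\chi(cg))=h(\chi(g))$ outside a null set. So $h_1(cg)=h_1(g)$, and $h_1$ extends to non-zero tuples in $L$ by clearing denominators. We set $h_1(0)=-\infty$. Each instance of (H1)--(H5) holds for the integrands outside a null set, and hence holds for $h_1$. Clearly $h_1$ extends $h$, and $h_1(x,1)=0$ for $x\in A$ because $\chi(x)\in U$. Finally, \eqref{E:T} and the $T$-invariance of $m$ give
\[h_1(\tau(g))=\lambda\int_{\mathcal X}h\big((T\chi)(g)\big)\,dm(\chi)=\lambda h_1(g).\qedhere\]
\end{proof}

\begin{lemma}\label{L:h2}
There is a height $h_2$ on $L$, with archimedean error $0$ and vanishing on non-zero tuples from $K$, such that $h_2\circ\tau=\lambda h_2$ and $h_2(x,1)=|w(x)|$ for all $x\in A$.
\end{lemma}

\begin{proof}
For a non-zero tuple $g\in R^n$ let $W(g):=\max w(E)-\min w(E)$, where $E\subseteq M$ is the set of monomials occurring in some entry of $g$. Then $W\geq0$ and $W\circ\tau=\lambda W$. As $R$ is a domain graded by $w$, we also have $W(g\otimes g')=W(g)+W(g')$.

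For finitely generated $M_0\subseteq M$ the Laurent polynomial ring $K[M_0]$ is factorial. Call a non-zero tuple in $K[M_0]$ \textit{primitive} if its entries have no common prime factor. It then remains primitive in $K[M_1]$ for every finitely generated $M_1\supseteq M_0$. Indeed, $K[M_1]$ is free over $K[M_0]$, so a prime ideal of codimension one contracts to a prime ideal of codimension at most one.

It follows that every non-zero $x\in L^n$ is proportional to a primitive tuple $g$, and that the tuples in $R^n$ proportional to $x$ are the $cg$ with $0\neq c\in R$. Since $W(cg)=W(c)+W(g)$, we may define
\[h_2(x):=W(g)=\min\{W(g')\mid g'\in R^n\text{ is proportional to }x\},\]
and $h_2(0):=-\infty$. Properties (H1) and (H2) are clear. Property (H3) holds because $g\otimes g'$ is primitive whenever $g$ and $g'$ are. For (H4) and (H5), scale $(x,y)$ to be primitive. If $z$ is $x$ or $x+y$, and $z\neq0$, then $h_2(z)\leq W(z)\leq W(x,y)=h_2(x,y)$. The description as a minimum shows that $h_2\circ\tau=\lambda h_2$. The remaining claims hold because non-zero tuples from $K$, and the pairs $(x,1)$ with $x\in A$, are primitive.
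\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:monomial}]
Equip $L$ with the automorphism $\tau$ and the height $h_1+h_2$.
\end{proof}

\begin{corollary}\label{C:adjoin}
Let $K$ be a $\lambda$-field.
\begin{enumerate}
\item Let $r>0$. Some extension of $K$ contains an element $t\neq0$ such that $\hgt(\sigma(t)^it^{-j})=r|\lambda i-j|$ for all $i,j\in\Z$. If $\lambda=1$, we may take $\sigma(t)=t$.
\item Let $a\in U_K$ and let $P\in\Z[X]$ have coprime coefficients. Some extension of $K$ contains an element $y\neq0$ with $y^{P(\sigma)}=a$ and $\hgt(y)=0$. If $P=X-1$, we may take $y$ transcendental over $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{L:alg} we may assume that $K$ is algebraically closed, so that Proposition~\ref{P:monomial} applies.

For (1), take $A=U\times(\R,+)$, $\tau(u,\gamma)=(\sigma(u),\lambda\gamma)$, $w(u,\gamma)=\gamma$ and $t=(1,r)$.

For (2), regard $U$ as a module over $\Lambda:=\Z[X^{\pm1}]$, with $X$ acting as $\sigma$. Let $A$ be the quotient of $U\oplus\Lambda$ by the submodule generated by $(a^{-1},P)$. Let $\tau$ be the action of $X$, and let $w=0$. As $\Lambda$ is a domain, $U$ embeds into $A$. The quotient $A/U=\Lambda/(P)$ is torsion-free by Gauss's lemma. The image $y$ of $1\in\Lambda$ is as required. If $P=X-1$, then $A=U\times y^{\Z}$, and $R=K[y^{\pm1}]$ is a Laurent polynomial ring.
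\end{proof}

\section{Main theorem}\label{S:main}

By Corollary~\ref{C:adjoin}(2), in an existentially closed $\lambda$-field the equation $y^{P(\sigma)}=a$ is solvable whenever $\hgt(a)=0$. In an ultraproduct, every sequence whose heights tend to zero gives such an element $a$. The main theorem rests on the fact that these equations cannot all be solvable there when $P(\lambda)=0$.

\begin{theorem}[Theorem A]\label{T:main}
Let $\lambda>0$ be algebraic. Let $K$ be an ultraproduct of $\lambda$-fields with respect to a countably incomplete ultrafilter. Then $K$ is not existentially closed.
\end{theorem}

\begin{examples}\mbox{}
\begin{enumerate}
\item The field $\Q^{\alg}$, with the Weil height and any automorphism $\sigma$, is a $1$-field. In a non-principal ultrapower over $\N$, the element $a=(2^{1/n})_{n\geq1}$ has height zero. So $\sigma(y)=ay$ has a non-zero solution in an extension. It has none in the ultrapower itself. Indeed, $\sigma(y_n)=2^{1/n}y_n$ would make $\sigma^k(y_n)/y_n$ equal to $2^{k/n}$ up to a root of unity, while its height is at most $2\hgt(y_n)$ for all $k$.
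\item Every perfect globally valued field of characteristic $p$ is a $p$-field for the Frobenius automorphism.
\item For any field $k$ and integer $d\geq2$, the field $\bigcup_nk(t^{1/d^n})$ is a $d$-field for $t\mapsto t^d$ and the degree height normalised by $\hgt(t)=1$.
\item By Corollary~\ref{C:adjoin}(1), applied to a field with the trivial height, there are $\lambda$-fields with non-trivial height for every $\lambda>0$ and in every characteristic. If $\lambda\neq1$, then $\hgt(2)=0$, since $\sigma(2)=2$.
\end{enumerate}
\end{examples}

\begin{corollary}\label{C:companion}
Let $\lambda>0$ be algebraic and $e\geq0$. Then $\GVF_{e,\lambda}$ has no model companion. This remains true if one fixes the characteristic, or adds the atomic diagram of a model.
\end{corollary}

\begin{proof}
In each case the models of a companion would be existentially closed $\lambda$-fields. They would form a non-empty class closed under ultrapowers, which contradicts Theorem~\ref{T:main}.
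\end{proof}

\section{Proof of Theorem A}\label{S:proof}

We first turn the computation in the first example into a statement valid for every algebraic $\lambda$. We use the following Banach space, which was studied for $\Q^{\alg}$ by Allcock and Vaaler \cite{AV}.

\begin{definition}
Let $K$ be a $\lambda$-field. By Remark~\ref{R:rules}, $\hgt$ induces a seminorm on the $\Q$-vector space $K^\times\otimes\Q$. Let $B_K$ be the Hausdorff completion, a real Banach space which we write additively. Let $[x]\in B_K$ be the image of $x\in K^\times$, so that $\|[x]\|=\hgt(x)$. The automorphism $\sigma$ induces a linear operator $S$ on $B_K$ with $\|Sv\|=\lambda\|v\|$ for all $v$. We call $t\in K^\times$ an \textit{eigenelement} if $S[t]=\lambda[t]$.
\end{definition}

\begin{lemma}\label{L:drift}
Let $K$ be a $\lambda$-field and let $P\in\Z[X]$ satisfy $P(\lambda)=0$. If $t$ is an eigenelement and $t=y^{P(\sigma)}$ for some $y\in K^\times$, then $\hgt(t)=0$.
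\end{lemma}

\begin{proof}
Write $P=(X-\lambda)Q$ with $Q\in\R[X]$, and put $v:=Q(S)[y]$. Then $Sv=\lambda v+[t]$. As $S[t]=\lambda[t]$, induction gives
\[\lambda^{-n}S^nv=v+\frac n\lambda\,[t]\qquad(n\geq0).\]
The left side has norm $\|v\|$ for every $n$. Hence $[t]=0$.
\end{proof}

For irrational $\lambda$, we recognise eigenelements by infinitely many height conditions. Existential closedness meets these only approximately, so we combine it with saturation.

\begin{lemma}\label{L:eigen}
Let $K\subseteq K^*$ be as in Definition~\ref{D:ultra}, with $\mathcal D$ countably incomplete. If $K$ is existentially closed, then it has an eigenelement of height $r$ for every $r>0$.
\end{lemma}

\begin{proof}
For $n\geq1$ let $X_n$ be the internal set of all non-zero $x\in K^*$ such that
\[\big|\hgt^*(\sigma(x)^ix^{-j})-r|\lambda i-j|\big|<1/n\qquad\text{for all integers }|i|,|j|\leq n.\]
Each $\hgt(\sigma(x)^ix^{-j})$ is the height of a pair of difference monomials in $x$. So $X_n$ is non-empty, by Corollary~\ref{C:adjoin}(1) and existential closedness. By Fact~\ref{F:sat} there is some $t\in\bigcap_nX_n$. The case $(i,j)=(0,-1)$ shows that $t\in K$ and $\hgt(t)=r$. For $i>0$ we get
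\[\|S[t]-(j/i)[t]\|=r|\lambda-j/i|.\]
Letting $j/i$ tend to $\lambda$ yields $S[t]=\lambda[t]$.
\end{proof}

The last step is the compactness argument from the proof of \cite[Theorem~C]{HL}, applied to the equation $y^{P(\sigma)}=a$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $K$ is existentially closed. Choose $P\in\Z[X]$ with coprime coefficients such that $P(\lambda)=0$. For $n\geq1$ let $Y_n$ be the set of all non-zero $a\in K^*$ with $\hgt^*(a)<1/n$ for which there is no non-zero $y\in K^*$ with
\[\hgt^*(y)\leq1\quad\text{and}\quad y^{P(\sigma)}=a.\]
These sets are internal and decreasing. By Lemma~\ref{L:eigen}, $K$ has an eigenelement of height $1/(2n)$. It lies in $Y_n$ by Lemma~\ref{L:drift}, since every $y$ with $\hgt^*(y)\leq1$ belongs to $K$. So Fact~\ref{F:sat} gives an element $a\in\bigcap_nY_n$.

Now $a\in U_K$. By Corollary~\ref{C:adjoin}(2) and existential closedness, there is $y\in K^\times$ with $y^{P(\sigma)}=a$ and $\hgt(y)<1$. This contradicts $a\in Y_1$.
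\end{proof}

\section{The underlying difference fields}\label{S:arith}

In this section $\lambda=1$, and we prove Theorems~B and~C. Definability now refers to classical logic in the language $\{+,-,\cdot,0,1,\sigma\}$. We start by recalling what happens when there is no height.

\subsection{Difference fields without a height}

\begin{fact}[\cite{Mac,CH}]
The existentially closed difference fields are the models of a theory $\mathrm{ACFA}$. All its completions are supersimple. It is decidable, also when the characteristic is fixed.
\end{fact}

In particular one can decide whether a system of difference equations over $\Z$ has a solution in some difference field of characteristic $0$. For solutions in rings of sequences, Pogudin, Scanlon and Wibmer \cite{PSW} showed that several related problems are undecidable. We stay within fields, and the undecidability will come from the invariant height alone.

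\subsection{Defining orbits}
A classical way to decide whether $\sigma(z)=gz$ has a solution in a field of rational functions is to compare the zeros and poles of $g$ along the orbits of $\sigma$, see for example \cite{Karr}. The next lemma provides the zeros that we need in order to do this in a globally valued field.

\begin{lemma}\label{L:zeros}
Let $K$ be a countable globally valued field, with $(\Omega,\mu)$ as in Fact~\ref{F:measure}, and let $t\in K$. Assume that either
\begin{itemize}
\item[(i)] $\hgt(2)=0$ and $\delta:=\hgt(t)>0$, or
\item[(ii)] $\delta:=\hgt(2)>0$ and $t$ is an integer $\geq3$.
\end{itemize}
Put $\Omega_t:=\{\omega\notin\Omega_\infty\mid|t|_\omega=1\}$. For $u\in U_K$ define $f_u:\Omega_t\to\R$ by $f_u(\omega):=-\log|t-u|_\omega$. Then the following holds.
\begin{enumerate}
\item $f_u\geq0$ almost everywhere, and $\int_{\Omega_t}f_u\,d\mu\geq\delta$.
\item Let $u,u'\in U_K$ be distinct. In case \textup{(ii)}, assume that $u/u'$ is not a root of unity or that $(u/u')^t=1$. Then $f_uf_{u'}=0$ almost everywhere.
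\end{enumerate}
\end{lemma}

\begin{proof}
Note that $t\neq u$, as $\hgt(t)>0$. After removing a null set, we may assume that all elements of $U_K$ have absolute value $1$ everywhere, and that $\Omega_\infty$ is empty in case (i).

(1) The ultrametric inequality gives $f_u\geq0$. By the product formula,
\[\int_{\Omega_t}f_u\,d\mu=\int_{\Omega\setminus\Omega_t}\log|t-u|_\omega\,d\mu.\]
Outside $\Omega_t\cup\Omega_\infty$ the integrand on the right is $\log^+|t|_\omega$. So in case (i) the integral is $\hgt(t)$. In case (ii) we have $|t-u|_\omega\geq|2|_\omega$ on $\Omega_\infty$, by Notation~\ref{N:arch}, and the integral is at least $\hgt(2)$.

(2) Put $\xi:=u/u'$. If $f_u(\omega)>0$ and $f_{u'}(\omega)>0$, then $|\xi-1|_\omega<1$. So it suffices to show that $|\xi-1|_\omega=1$ almost everywhere on $\Omega_t$. We know that $|\xi-1|_\omega\leq1$ outside $\Omega_\infty$. In case (i) the claim thus follows from the product formula.

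Consider case (ii). If $\xi^t=1$, then $t=\sum_{j<t}(1-\xi^j)$ is divisible by $\xi-1$ in $\Z[\xi]$, and the claim follows from $|t|_\omega=1$. If $\xi$ is not a root of unity, we use Fekete's Vandermonde argument. Let
\[\Delta_n:=\det(\xi^{ij})_{0\leq i,j<n}=\prod_{0\leq i<j<n}(\xi^j-\xi^i)\neq0.\]
On $\Omega_\infty$, Hadamard's inequality gives $|\Delta_n|_\omega\leq|n|_\omega^{n/2}$. Elsewhere $|\Delta_n|_\omega\leq|\xi-1|_\omega^{n(n-1)/2}$. The product formula for $\Delta_n$ yields
\[0\leq(n-1)\int_{\Omega\setminus\Omega_\infty}-\log|\xi-1|_\omega\,d\mu\leq\hgt(n)=\hgt(2)\log_2n.\]
Letting $n\to\infty$ shows that the integral vanishes, which proves the claim.
\end{proof}

\begin{definition}
Let $\Orb(x,x')$ be the formula
\[\forall t\,\Big(\sigma(t)=t\ \rightarrow\ \exists z\,\big(z\neq0\ \wedge\ \sigma(z)(t-x)=z(t-x')\big)\Big).\]
\end{definition}

\begin{proposition}\label{P:orbit}
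Let $K$ be a $1$-field such that $\Fix(\sigma)$ contains an element of positive height, and let $x,x'\in U_K$. Then $\Orb(x,x')$ holds in $K$ if and only if $x'=\sigma^n(x)$ for some $n\in\Z$.
\end{proposition}

\begin{proof}
Suppose that $x'=\sigma^n(x)$, and let $t\in\Fix(\sigma)$. If $t=x$, then $x'=x$ and we take $z=1$. Otherwise we take $z=(t-x)^{Q(\sigma)}$, where $Q=(X^n-1)/(X-1)\in\Z[X^{\pm1}]$.

Now suppose that $x$ and $x'$ lie in different orbits. We first choose $t\in\Fix(\sigma)$ such that Lemma~\ref{L:zeros}(2) applies to all pairs $\sigma^i(x),\sigma^j(x')$. If $\hgt(2)=0$, any fixed element of positive height will do.

Let $\hgt(2)>0$. It is enough to see that the roots of unity among the $\sigma^i(x)/\sigma^j(x')$ have bounded order, since we may then take for $t$ a common multiple $\geq3$ of these orders. Applying $\sigma^{-j}$, we may assume that $j=0$. The integers $k$ for which $\sigma^k(x)/x$ is a root of unity form a subgroup $d\Z$. The integers $i$ for which $\sigma^i(x)/x'$ is a root of unity form either the empty set or a coset $i_0+d\Z$. For $k\in d\Z$, the element $\sigma^k(x)/x$ is a product of conjugates of $(\sigma^d(x)/x)^{\pm1}$, so its order divides that of $\sigma^d(x)/x$. The required bound now follows from
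\[\sigma^{i_0+k}(x)/x'=\sigma^{i_0}\big(\sigma^k(x)/x\big)\cdot\sigma^{i_0}(x)/x'.\]

Assume that $z\neq0$ satisfies $\sigma(z)(t-x)=z(t-x')$ for this $t$. We work in a countable subfield which contains $x,x',t,z$ and is stable under $\sigma^{\pm1}$. For $n\geq1$ we have
\[\frac z{\sigma^n(z)}=\prod_{j=0}^{n-1}\frac{t-\sigma^j(x)}{t-\sigma^j(x')}.\]
On $\Omega_t$, the logarithm of the absolute value of this element is $\sum_jf_{\sigma^j(x')}-\sum_jf_{\sigma^j(x)}$. By Lemma~\ref{L:zeros}, its positive part equals $\sum_jf_{\sigma^j(x')}$ almost everywhere. Hence
\[n\delta\leq\hgt(z/\sigma^n(z))\leq2\hgt(z)\]
for all $n$, which is absurd.
\end{proof}

\subsection{Interpreting the integers}

\begin{notation}
In this subsection $K$ is an existentially closed $1$-field, $F:=\Fix(\sigma)$ and $U_0:=U_K\cap F$. By Corollary~\ref{C:adjoin}(1), $F$ contains an element of positive height, so Proposition~\ref{P:orbit} applies to $K$.
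\end{notation}

\begin{lemma}\label{L:cyclic}\mbox{}
\begin{enumerate}
\item For every $a\in U_0$ there are infinitely many $y\in U_K$ such that $\sigma(y)=ay$ and $\sigma(z)=yz$ for some $z\in K^\times$.
\item The group $U_0$ is infinite and definable.
\item The relation $\{(a,c)\in U_0^2\mid c\in a^{\Z}\}$ is definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying Corollary~\ref{C:adjoin}(2) twice, with $P=X-1$, we find non-zero $y,z$ in an extension such that $\sigma(y)=ay$, $\sigma(z)=yz$ and $y\notin K$. So these equations have a solution in $(K^\times)^2$ with $y$ outside any given finite set. For such a solution $S[y]=[a]+[y]=[y]$. Thus $y$ is an eigenelement, and $\hgt(y)=0$ by Lemma~\ref{L:drift}.

(2) Part (1) with $a=1$ shows that $U_0$ is infinite. Every $a\in F^\times$ is an eigenelement. By (1) and Lemma~\ref{L:drift}, it lies in $U_0$ if and only if $\sigma(y)=ay$ for some $y\neq0$.

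(3) Let $a,c\in U_0$. If $\sigma(y)=ay$, then $\sigma^n(y)=a^ny$. We claim that $c\in a^\Z$ if and only if
\[\forall y\,\big(\sigma(y)=ay\rightarrow\Orb(y,cy)\big).\]
The forward implication holds because the first paragraph of the proof of Proposition~\ref{P:orbit} applies to arbitrary $x\in K$. For the converse, take $y\in U_K$ as in (1) and apply Proposition~\ref{P:orbit}.
\end{proof}

We cannot exclude that $U_0$ consists of roots of unity. To cover this case we will code finite sets, using formulas of the kind by which Duret \cite{Du} proved the independence property for pseudofinite fields. Let $q(X,Y):=X^2-Y$ if the characteristic is not $2$, and $q(X,Y):=Y(X^2+X)-1$ otherwise. Let $\theta(s,b)$ be the formula $\exists x\,(\sigma(x)=x\wedge q(x,b+s)=0)$.

\begin{lemma}\label{L:shatter}
For all finite sets $E_0\subseteq E\subseteq F$ there is $b\in F$ such that $E_0=\{s\in E\mid K\models\theta(s,b)\}$.
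\end{lemma}

\begin{proof}
By Corollary~\ref{C:adjoin}(2) with $a=1$, there is an extension $K(b)$ with $b$ transcendental and $\sigma(b)=b$. For $s\in E$ let $x_s\in K(b)^{\alg}$ be a root of $q(X,b+s)$. The extension $K(b,x_s)/K(b)$ is separable and quadratic. It is ramified at $b=-s$, and unramified at $b=-s'$ for $s'\neq s$. So the compositum of these extensions has Galois group $(\Z/2\Z)^E$.

Any extension of $\sigma$ to $K(b)^{\alg}$ permutes the two roots of each $q(X,b+s)$. After composing it with a suitable automorphism over $K(b)$, we may assume that it fixes $x_s$ exactly when $s\in E_0$. By Lemma~\ref{L:alg}, this makes $K(b)^{\alg}$ an extension of the $1$-field $K$. So we find $b\in F$ and $x_s\in K$ such that $q(x_s,b+s)=0$ for $s\in E$, and $\sigma(x_s)=x_s$ exactly when $s\in E_0$. If $x_s$ is not fixed, then neither is the other root, which is $-x_s$ or $x_s+1$.
\end{proof}

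\begin{theorem}[Theorem B]\label{T:arithmetic}
The difference field $(K,+,\cdot,\sigma)$ interprets the ring $\Z$, with parameters. In particular its theory is undecidable, and it is not a model of $\mathrm{ACFA}$.
\end{theorem}

\begin{proof}
\emph{Case 1: Some $a\in U_0$ is not a root of unity.} Identify $n\in\Z$ with $a^n$. By Lemma~\ref{L:cyclic}, the structure $(\Z,+,1,\mid)$ is then definable, because $k$ divides $n$ if and only if $a^n\in(a^k)^\Z$. Multiplication is recovered by a classical argument, compare \cite{Ro}. Least common multiples are definable up to sign, and consecutive integers are coprime. So we can express the conditions
\[k+n=\pm n(n+1)\quad\text{and}\quad k-n=\pm n(n-1).\]
They hold for $k=n^2$. If they held for some $k\neq n^2$, we would have $k=-n^2-2n=-n^2+2n$, so that $n=k=0$, a contradiction. Hence squaring is definable, and so is multiplication.

\emph{Case 2: $U_0$ consists of roots of unity.} For $a\in U_0$ and $b\in F$, the sets
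\[E_{a,b}:=\{s\in a^\Z\mid\theta(s,b)\}\]
are finite and uniformly definable. Every finite subset of $U_0$ lies in a cyclic subgroup, so it belongs to this family by Lemma~\ref{L:shatter}. As $U_0$ is infinite, all finite cardinalities occur.

Let $E_1,E_2,E_3$ be members of the family. Since $F$ is infinite, there are $c,c'\in F$ such that $(s_1,s_2,s_3)\mapsto s_1+cs_2+c's_3$ is injective on $E_1\times E_2\times E_3$. By Lemma~\ref{L:shatter}, every subset of this product is cut out by $\theta(s_1+cs_2+c's_3,b)$ for some $b$. The same applies to products of one or two factors. By quantifying over $b,c,c'$ we may therefore quantify over subsets of $E_3$, over bijections from $E_1$ or $E_2$ onto such subsets, and over bijections $E_1\times E_2\to E_3$. So the relations
\[|E_1|=|E_3|,\qquad|E_1|+|E_2|=|E_3|,\qquad|E_1|\cdot|E_2|=|E_3|\]
are definable in terms of the parameters of the three sets. This interprets $(\N,+,\cdot)$, and hence $\Z$.

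Finally, a structure interpreting $\Z$ with parameters has an undecidable theory, and this theory is not simple.
\end{proof}

\subsection{Solvability of difference equations}
We say that a $1$-field is \textit{of Weil type} if it has characteristic $0$ and its height restricts to the Weil height on $\Q$. In such fields, integers can be recognised by equations alone, as periods of $\sigma$.

\begin{lemma}\label{L:trace}
Let $K$ be of Weil type, let $N\geq1$, and let $c\in K$ satisfy $\sigma^N(c)=c$. Then $c=\sigma(v)-v$ for some $v\in K$ if and only if $\sum_{j=0}^{N-1}\sigma^j(c)=0$.
\end{lemma}

\begin{proof}
Denote the sum by $s$. If $s=0$, take $v=\frac1N\sum_{j=0}^{N-1}j\sigma^j(c)$. Conversely, if $c=\sigma(v)-v$, then $ks=\sigma^{kN}(v)-v$ has height at most $2\hgt(v)+\log2$ for all $k\geq1$. If $s\neq0$, this contradicts $\hgt(ks)\geq\log k-\hgt(s)$.
\end{proof}

\begin{definition}
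Let $\Sigma(\nu)$ be the existential formula stating that there are $a$, $\beta$, $y$, $z$, $z'$, $g$, $v_1$, $v_2$ such that
\begin{gather}
\sigma(\nu)=\nu,\qquad\sigma(a)=a,\qquad\sigma(\beta)=\beta,\label{E:1}\\
\sigma(y)=ay,\qquad\sigma(z)=yz,\qquad zz'=1,\qquad g(y-3)=3,\label{E:2}\\
\sigma(v_1)-v_1=g-\beta,\qquad\sigma(v_2)-v_2=g(g+1)-\nu\beta(\beta+1).\label{E:3}
\end{gather}
\end{definition}

\begin{proposition}\label{P:integers}
Let $K$ be of Weil type. Every $\nu\in K$ satisfying $\Sigma(\nu)$ is a positive integer. If $K$ is existentially closed and $\sigma$ fixes all roots of unity, then every positive integer satisfies $\Sigma$.
\end{proposition}

\begin{proof}
Consider a solution of \eqref{E:1} and \eqref{E:2}. The elements $z$, $y$ and $a$ are non-zero. Two applications of Lemma~\ref{L:drift}, with $P=X-1$, give first $a\in U_K$ and then $y\in U_K$. Put $Y:=y/3$, so that $\sigma^j(g)=1/(a^jY-1)$. We determine when \eqref{E:3} can be solved for $v_1$ and $v_2$.

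Suppose first that $a$ is not a root of unity. We apply Lemma~\ref{L:zeros} with $t=3$ to the subfield $\Q(a,y)$. On $\Omega_3$ we have $\log|\sigma^j(g)|_\omega=f_{a^jy}(\omega)$. Almost everywhere these numbers are non-negative, and at most one of them is positive. By the ultrametric inequality, $G_n:=\sum_{j=0}^{n-1}\sigma^j(g)$ therefore satisfies
\[\hgt(G_n)\geq\sum_{j=0}^{n-1}\int_{\Omega_3}f_{a^jy}\,d\mu\geq n\log2.\]
But \eqref{E:3} would give $G_n=\sigma^n(v_1)-v_1+n\beta$, whose height is at most $\log n+O(1)$. So \eqref{E:3} has no solution.

Now suppose that $a$ has finite order $N$. As $\hgt(Y)=\log3$, we have $Y^N\neq1$. The element $\beta_0:=1/(Y^N-1)$ is fixed by $\sigma$, and $\beta_0(\beta_0+1)\neq0$. Moreover $\sigma^N(g)=g$, and
\[\sum_{j=0}^{N-1}\sigma^j(g)=N\beta_0,\qquad\sum_{j=0}^{N-1}\sigma^j\big(g(g+1)\big)=N^2\beta_0(\beta_0+1).\]
The first identity is the partial fraction expansion of $N/(Y^N-1)$, and the second follows from that expansion by applying $-Y\,d/dY$. By Lemma~\ref{L:trace}, \eqref{E:3} is solvable if and only if $\beta=\beta_0$ and $\nu=N$.

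This proves the first assertion. For the second, let $\nu=N\geq1$. Take for $a$ a primitive $N$-th root of unity, take $y,z$ as in Lemma~\ref{L:cyclic}(1), and put $z'=1/z$, $g=3/(y-3)$ and $\beta=\beta_0$.
\end{proof}

\begin{theorem}[Theorem C]\label{T:H10}
There is no algorithm which decides whether a finite system of difference equations over $\Z$ has a solution in some $1$-field of Weil type.
\end{theorem}

\begin{proof}
Given $D\in\Z[\nu_1,\dots,\nu_k]$, consider the system consisting of the equation $D(\nu_1,\dots,\nu_k)=0$ and, for each $\nu_i$, a copy of \eqref{E:1}--\eqref{E:3} in new auxiliary variables. If it has a solution in a field of Weil type, then $D$ has a zero in positive integers, by Proposition~\ref{P:integers}. Conversely, by the same proposition, such a zero extends to a solution of the system in any existentially closed extension of $\Q^{\alg}$, taken with the Weil height and the identity automorphism. The existence of a zero in positive integers is undecidable, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}.
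\end{proof}

\end{document}
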